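\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,microtype}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\Var}{Var}

\title{Intersecting families for trees and other connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
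\begin{abstract}
For a graph $F$, let $m(F)$ be the supremum of the densities of graph families in which any two members share a copy of $F$.
We prove that every connected graph $F$ with vertex cover number $\tau$ satisfies $m(F)\le 2^{-\tau^{1-o(1)}}$.
This is tight up to the $o(1)$ term for all trees and all connected graphs of bounded degree.
For long paths and long even cycles the previous bound was $1/2-\varepsilon$.
We deduce that, among connected graphs, $m(F)$ tends to zero if and only if the number of non-pendant edges tends to infinity.
We also show that connectivity cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

We regard a graph on $[n]$ as a set of edges of $K_n$.
We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, $\tau(F)$ for the vertex cover number of $F$, and $\nu(F)$ for its matching number.
A family $\F$ of graphs on $[n]$ is called \emph{$F$-intersecting} if any two of its members have a copy of $F$ in common.
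Its \emph{density} is $\mu(\F)=|\F|/2^{\binom n2}$, and $m(F)$ denotes the supremum of $\mu(\F)$ over all $n$ and all $F$-intersecting families.
If $F$ has an edge, then $2^{-e(F)}\le m(F)\le 1/2$.

The problem of determining $m(F)$ goes back to Simonovits and S\'os in 1976.
Chung, Graham, Frankl and Shearer~\cite{CGFS} showed that $m(F)\le1/4$ for every non-bipartite $F$.
The lower bound $2^{-e(F)}$ is the truth for $K_3$, by Ellis, Filmus and Friedgut~\cite{EFF}, and for all large cliques, by Fang and Huang~\cite{FH}.

Bipartite graphs have been harder.
Alon observed that $m(F)=1/2$ for every star forest $F$, and conjectured that $m(F)\le 1/2-\varepsilon$ for all other graphs (see~\cite{AS}).
The first non-trivial bounds for bipartite graphs are due to Gillott~\cite{Gillott}, who proved that $m(C_k)\le1/2-\varepsilon$ and that $m(K_{3,t})\to0$.
Building on his work, Han and Wang~\cite{HW} proved Alon's conjecture and showed that $m(F)$ decays exponentially in the arboricity of $F$.

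This leaves the quantitative question behind Alon's conjecture: how quickly must the density fall as $F$ moves away from being a star forest?
For sparse bipartite graphs the results above give no decay at all.
To our knowledge nothing better than $1/2-\varepsilon$ has been published for any tree or any even cycle, although the known constructions for $P_k$ and $C_k$ have exponentially small density.
Exponential upper bounds were available for connected \emph{spanning} graphs, that is, for $n=|V(F)|$; see~\cite{BBD,LRT}.

In this paper we prove an almost exponential bound for every connected graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every connected graph $F$ with $\tau=\tau(F)\ge C$ satisfies
\[
 m(F)\le \exp\left(-\tau\, e^{-C\sqrt{\log \tau\log\log \tau}}\right)=2^{-\tau^{1-o(1)}}.
\]
\end{theorem}

Simple constructions match this up to the $o(1)$ term.

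\begin{corollary}\label{cor:trees}
Trees $T$ satisfy $m(T)=2^{-\tau(T)^{1+o(1)}}$ as $\tau(T)\to\infty$.
Connected graphs $F$ of bounded maximum degree satisfy $m(F)=2^{-e(F)^{1+o(1)}}$ as $e(F)\to\infty$.
In particular, $m(P_k)$ and $m(C_k)$ are both $2^{-k^{1+o(1)}}$.
\end{corollary}

\subsection{Extensions and limitations}

Let $\B_h$ be the class of graphs in which every component has vertex cover number at most $h$.
Thus $\B_1$ is the class of star forests.
Theorem~\ref{thm:main} follows from a concentration inequality whose parameters do not depend on $n$.

\begin{theorem}\label{thm:conc}
There is an absolute constant $C$ such that the following holds for all $n$ and all $K\ge16$.
If $\F$ and $\G$ are families of graphs on $[n]$ with $\mu(\F)\mu(\G)\ge e^{-K}$, then there are $G\in\F$ and $H\in\G$ with
\[
 G\triangle H\in\B_h,\qquad\text{where } h=Ke^{C\sqrt{\log K\log\log K}}.
\]
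\end{theorem}

Here $h$ must be at least linear in $K$: take the graphs containing a fixed path with $\lfloor K/2\rfloor$ edges, and the graphs edge-disjoint from it.

Alon's conjecture describes when $m(F)$ equals $1/2$.
For connected graphs we can now also describe when it is close to $0$.
Let $e^*(F)$ be the number of \emph{non-pendant} edges of $F$, those whose ends both have degree at least two.

\begin{theorem}\label{thm:dichotomy}
A sequence $F_1,F_2,\ldots$ of connected graphs satisfies $m(F_i)\to0$ if and only if $e^*(F_i)\to\infty$.
\end{theorem}

The lower bounds come from the usual majority construction.

\begin{construction}\label{cons:leaves}
Let $F$ be connected with at least three vertices.
Deleting its leaves gives a connected graph $F^*$ with $e^*(F)$ edges.
Fix a copy of $F^*$, and attach to each of its vertices a star with $D$ new leaves.
The graphs that contain $F^*$ and at least $(D+|V(F)|)/2$ edges of each star form an $F$-intersecting family.
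Letting $D\to\infty$ gives $m(F)\ge2^{-e^*(F)-|V(F^*)|}\ge2^{-2e^*(F)-1}$.
\end{construction}

One might expect that $k$ disjoint copies of $P_4$ are exponentially expensive as well.
In fact $m(kP_4)$ does not even tend to zero, so Theorems~\ref{thm:main} and~\ref{thm:dichotomy} both need connectivity.

\begin{construction}\label{cons:copies}
Fix $k$ and a tree $T$ on $t$ vertices.
Let $\F$ consist of the graphs on $[n]$ with at least $\frac12\binom n2+tn$ edges and maximum degree at most $n/2+n^{2/3}$.
By the central limit theorem and Chernoff's bound, $\mu(\F)$ tends to a constant $c_t>0$.
If $G,H\in\F$ and $|U|\le kt$, then $(G\cap H)-U$ has at least
\[
 \binom n2+2tn-|U|(n+2n^{2/3})-\binom{n-|U|}2=2tn-o(n)
\]
edges, and so it contains $T$ when $n$ is large.
We can therefore choose $k$ vertex-disjoint copies of $T$ in $G\cap H$ greedily.
Hence $m(kT)\ge c_t$ for every $k$.
\end{construction}

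\subsection{Proof ideas}

Gillott's method~\cite{Gillott}, which underlies~\cite{HW} and the recent results on arithmetic progressions~\cite{Keevash,KNST}, passes from one family to another by flipping edges independently with probabilities $P_e$, where $\sum_e P_e^2$ is bounded in terms of the densities.
For families of small density the flipped edges may form $G(n,c/n)$ with $c$ large, and this graph typically contains every fixed tree.
So we need the flipped edges to be strongly dependent.
We proceed in two steps.

The first step (Proposition~\ref{prop:reduction}) removes the dependence on $n$.
It is a density increment argument in the spirit of Frankl and R\"odl~\cite{FR}.
We repeatedly discard a vertex set $U$ and fix the edges meeting it, allowing the two families to disagree only inside $U$.
Suppose that a set $X$ of $O(K)$ vertices has a small but positive influence $d$ on the families.
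A coupling of Marton's type~\cite{Marton} changes the edges between $X$ and a random set $L$ so as to gain a large multiple of $d$.
Since $L$ is hard to detect from either side of the coupling, discarding $U=X\cup L$ costs only $O(d)$.
Sets of large influence cannot be handled in this way.
We put them aside, and a mixed norm shows that they contain only $O(K^2)$ vertices in total.

We are then left with a host graph of vertex cover number $O(K^2)$.
The second step (Proposition~\ref{prop:host}) is spectral, as in~\cite{EFF}.
We approximate the indicator of the empty graph, within $e^{-K}$, by a function whose Fourier support lies in $\B_h$.
The building block tests whether the greedy matching of a graph is small, and each of its terms reads only the edges at a few vertices.
This test blows up on graphs with very large matchings.
We cancel the blow-up by running stronger tests, recursively, on the classes of a random vertex partition.
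The $o(1)$ term in Theorem~\ref{thm:main} arises only in this second step.

\subsection{Organization}
Section~\ref{sec:prob} contains the probabilistic lemmas.
The two steps above are carried out in Sections~\ref{sec:family} and~\ref{sec:poly}.
We prove Theorems~\ref{thm:main} and~\ref{thm:conc} in Section~\ref{sec:mainproof}, and Corollary~\ref{cor:trees} and Theorem~\ref{thm:dichotomy} in Section~\ref{sec:further}.
Section~\ref{sec:concluding} discusses what remains open.
Logarithms are natural, and all constants implied by $O(\cdot)$ are absolute.

\section{Probabilistic input}\label{sec:prob}

A \emph{density function} is a non-negative function of mean $1$ on a finite set with the uniform measure.
We begin with two standard estimates.

\begin{lemma}\label{lem:hellinger}
Let $f,g$ be density functions on the same set.
Put $d=1-\E(fg)^{1/4}$ and $\gamma=2-\E\sqrt f-\E\sqrt g$.
Then
\[
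 0\le d\le3\gamma,\qquad \E\frac{(f-1)^2}{f+1}\le8d,\qquad (\|f\|_2\|g\|_2)^{1/4}\ge1+\frac d{12}.
\]
\end{lemma}

\begin{proof}
We have $\E(\sqrt f-1)^2+\E(\sqrt g-1)^2=2\gamma$ and $d=\gamma/2+\frac12\E(f^{1/4}-g^{1/4})^2$.
As $|x^{1/4}-1|\le|x^{1/2}-1|$, this gives $\gamma/2\le d\le3\gamma$.
The second assertion follows from $(f-1)^2/(f+1)\le2(\sqrt f-1)^2$.
Finally, H\"older's inequality gives $\|f\|_2\ge1/\E\sqrt f\ge e^{1-\E\sqrt f}$, so $\|f\|_2\|g\|_2\ge e^{\gamma}\ge e^{d/3}$.
\end{proof}

\begin{lemma}\label{lem:shearer}
Let $f\le e^D$ be a density function on $\{0,1\}^E$.
Let $I\subseteq E$ be a random set containing each element with probability at most $p$, and let $f_I$ be the conditional expectation of $f$ given the coordinates in $I$.
Then $\E_I(1-\E\sqrt{f_I})\le pD/2$.
\end{lemma}

\begin{proof}
Shearer's inequality~\cite{CGFS}, in its relative entropy form, states that $\E_I\E[f_I\log f_I]\le p\,\E[f\log f]$, and the right side is at most $pD$.
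Jensen's inequality gives $\E\sqrt{f_I}\ge\exp(-\frac12\E[f_I\log f_I])\ge 1-\frac12\E[f_I\log f_I]$.
\end{proof}

The \emph{energy} of a random set $L\subseteq[k]$ is
\[
 \en(L)=\E\sum_{i=1}^kp_i^2,\qquad\text{where } p_i=\Prob\bigl(i\in L\mid L\cap[i-1]\bigr).
\]
By Jensen's inequality, conditioning on more information in the definition of $p_i$ can only increase this quantity.
We write $\en(L\mid x)$ for the energy of the conditional law of $L$ given $x$.
The next lemma is a version of Marton's coupling~\cite{Marton}.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $q$ be a density function on $\Omega_0\times\Omega_1\times\dots\times\Omega_k$ with $1/2\le q\le3/2$.
There is a random triple $(x,y,L)$ with $L\subseteq[k]$ such that $x$ has density $q$, $y$ is uniform, $x_i=y_i$ for all $i\in[k]\setminus L$, and
\[
 \E\en(L\mid x)\le6\Var q,\qquad \E\en(L\mid y)\le6\Var q.
\]
\end{lemma}

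\begin{proof}
Let $q_i$ be the conditional expectation of $q$ given coordinates $0,\dots,i$, and let $r_i=q_i/q_{i-1}$.
Choose $y$ uniformly, and choose $x_0$ independently with density $q_0$.
For $i=1,\dots,k$ in turn, put $i$ into $L$ with probability $(1-r_i(x_{<i},y_i))_+$.
If $i\in L$, draw $x_i$ with probability proportional to $(r_i(x_{<i},\cdot)-1)_+$, and otherwise set $x_i=y_i$.

The pair $(x,L)$ has joint density $q_0\prod_{i\in L}(r_i-1)_+\prod_{i\in[k]\setminus L}\min\{r_i,1\}$.
So $x$ has density $q$, and given $x$ the events $i\in L$ are independent with probabilities $(1-1/r_i)_+\le|r_i-1|$.
Given $y$ and the earlier steps, $i$ joins $L$ with probability at most $|r_i(x_{<i},y_i)-1|$.
Both $x_{\le i}$ and $(x_{<i},y_i)$ have density at most $3/2$.
Hence both expected energies are at most $\frac32\sum_i\E(r_i-1)^2\le6\sum_i\E(q_i-q_{i-1})^2\le6\Var q$, where these expectations are uniform.
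\end{proof}

The last lemma of this section will bound the cost of discarding a random set of low energy.

\begin{lemma}[Random sets]\label{lem:random}
Let $K\ge1$ and $s\ge40$.
Let $\Lambda:2^{[k]}\to[0,\infty)$ be increasing, and suppose that for every $U\subseteq[k]$,
\begin{enumerate}
\item[(i)] $\Lambda(U\cup T)\le25^{1+|T|/s}\Lambda(U)$ for all $T\subseteq[k]$;
\item[(ii)] $\E\Lambda(U\cup R)\le\Lambda(U)+36\delta K$ whenever the random set $R$ contains each element with probability at most $\delta$.
\end{enumerate}
Then every random set $L\subseteq[k]$ satisfies $\E\Lambda(L)=O\bigl(\Lambda(\varnothing)+K\en(L)/s\bigr)$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_k$ be independent and uniform in $[0,1]$.
We first show that for $\delta>0$ and $R=\{i:\xi_i<\delta\}$,
\begin{equation}\label{eq:fourth}
 \|\Lambda(U\cup R)\|_4=O(\Lambda(U)+\delta K).
\end{equation}
Suppose that the event $\A=\{\Lambda(U\cup R)>t\}$ has probability $\alpha>0$.
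As in the usual passage to a spread subfamily~\cite{ALWZ}, take a maximal set $T$ with $\Prob(\A,\,T\subseteq R)\ge(2\delta)^{|T|}\alpha$.
Then $2^{|T|}\le1/\alpha$.
Given $\A$ and $T\subseteq R$, each element outside $T$ lies in $R$ with probability at most $2\delta$.
So (ii) and (i) give
\[
 t\le\Lambda(U\cup T)+72\delta K\le\alpha^{-1/8}\bigl(25\Lambda(U)+72\delta K\bigr).
\]
This tail bound implies~\eqref{eq:fourth}.

Next let $L'=\{i:\xi_i<p_i'\}$, where $p_i'\in[0,1]$ is a function of $\xi_1,\dots,\xi_{i-1}$, and $\sum_i(p_i')^2\le w$ always holds for some constant $w>0$.
Take $\delta=w/s$ and $T=\{i\in L':p_i'>\delta\}$, so that $L'\subseteq R\cup T$.
The $p_i'$ exceeding $\delta$ sum to at most $s$.
The standard exponential supermartingale therefore gives $\E\,25^{4|T|/s}\le\exp(s(25^{4/s}-1))=O(1)$.
By (i), $\Lambda(U\cup L')\le25^{1+|T|/s}\Lambda(U\cup R)$.
Hence, by~\eqref{eq:fourth} and the Cauchy--Schwarz inequality, there is an absolute constant $C\ge1$ with
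\begin{equation}\label{eq:second}
 \|\Lambda(U\cup L')\|_2\le C\bigl(\Lambda(U)+Kw/s\bigr).
\end{equation}

Now realize $L$ as $\{i:\xi_i<p_i\}$, with $p_i$ as in the definition of energy.
We may assume that $w=\en(L)>0$.
Put $\Theta=4C^2$.
The \emph{phase} of $i$ is the least $j\ge0$ with $p_1^2+\dots+p_i^2\le\Theta^jw$; it is determined by $\xi_1,\dots,\xi_{i-1}$.
Let $J$ be the phase of $k$, and let $\alpha_j=\Prob(J\ge j)$.
Since $\Theta^J\le1+\Theta\sum_ip_i^2/w$, we have
\[
 \sum_{j\ge0}\alpha_j\Theta^j\le2\E\Theta^J=O(1).
\]
Let $L_j$ be the set of elements of $L$ of phase at most $j$.
Put $y_j=\|\Lambda(L_j)\one_{J\ge j}\|_2$ and $y_{-1}=\Lambda(\varnothing)$.
On the event $J\ge j$, condition on all $\xi_i$ before the first index of phase at least $j$, and apply~\eqref{eq:second} with $U=L_{j-1}$ and $L'=L_j\setminus L_{j-1}$.
This gives $y_j\le C(y_{j-1}+\sqrt{\alpha_j}\,\Theta^jKw/s)$.
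Thus $z_j=\Theta^{-j/2}y_j$ satisfies
\[
 z_j\le z_{j-1}/2+C\sqrt{\alpha_j\Theta^j}\,Kw/s,
\]
and so $(\sum_{j\ge0} z_j^2)^{1/2}=O(\Lambda(\varnothing)+Kw/s)$.
Finally,
\[
 \E\Lambda(L)\le\sum_{j\ge0}\sqrt{\alpha_j}\,y_j=\sum_{j\ge0}\sqrt{\alpha_j\Theta^j}\,z_j,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Graph-family input}\label{sec:family}

The aim of this section is the following reduction.
For a family of subgraphs of a host graph $\Gamma$, we use $\mu$ for its density among all subgraphs of $\Gamma$.

\begin{proposition}[Reduction]\label{prop:reduction}
Let $K\ge1$, and let $\F,\G$ be families of graphs on $[n]$ with $\mu(\F)\mu(\G)\ge e^{-K}$.
Then there are graphs $\Gamma\subseteq K_n$ and $G_0,H_0\subseteq K_n\setminus\Gamma$ such that
\begin{enumerate}
\item[(i)] $\tau(\Gamma)=O(K^2)$;
\item[(ii)] $G_0\triangle H_0\in\B_{O(K)}$, and none of its edges meets an edge of $\Gamma$;
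\item[(iii)] the families $\F'=\{S\subseteq\Gamma:S\cup G_0\in\F\}$ and $\G'=\{S\subseteq\Gamma:S\cup H_0\in\G\}$ satisfy $\mu(\F')\mu(\G')\ge e^{-16K}$.
\end{enumerate}
\end{proposition}

We measure families by a mixed $L^1$--$L^2$--$L^4$ norm.
Given a partition $E=E_1\cup E_2\cup E_4$ and $\A\subseteq\{0,1\}^E$, put
\[
 \|\A\|=\E_{x_1}\Bigl(\E_{x_2}\bigl(\E_{x_4}\one_\A(x_1,x_2,x_4)\bigr)^{1/2}\Bigr)^{1/2},
\]
where $x_i$ is uniform in $\{0,1\}^{E_i}$.
By Jensen's inequality, moving coordinates from $E_1$ to $E_2$, or from $E_2$ to $E_4$, does not decrease the norm.
In particular $\mu(\A)\le\|\A\|\le\mu(\A)^{1/4}$.
If $z$ assigns values to some coordinates, then $\A^z$ denotes the corresponding section of $\A$, with the induced partition of the other coordinates.

\begin{lemma}\label{lem:norm}
Let $\A\ne\varnothing$ and $B\subseteq E$, and put $r(z)=\|\A^z\|/\|\A\|$ for $z\in\{0,1\}^B$.
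\begin{enumerate}
\item[(i)] If $B\subseteq E_1$, then moving $B$ to $E_2$ multiplies $\|\A\|$ by at least $\|r\|_2$.
\item[(ii)] If $B\subseteq E_2$, and moving $B$ to $E_4$ multiplies $\|\A\|$ by $1+\varepsilon$, then $\E r\ge1-2\varepsilon$ and $\E(r-1)^2\le4\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For uniform $w\in\{0,1\}^{E_1\setminus B}$, put $N_p=\E_w(\E_z\|\A^{w,z}\|^p)^{1/p}$.
The norm of $\A$ is $N_1$ when $B$ is placed in $E_1$, and $N_2$ when $B$ is placed in $E_2$.
By Minkowski's inequality it is at least $N_4$ when $B$ is placed in $E_4$.
The function $z\mapsto\|\A^z\|=\E_w\|\A^{w,z}\|$ has mean $N_1$ and $L^2$-norm at most $N_2$.
This proves (i).
In (ii) it gives $\E r=N_1/N_2$ and $\E r^2\le1$.
By H\"older's inequality $N_2^3\le N_1N_4^2$, so $\E r\ge(1+\varepsilon)^{-2}\ge1-2\varepsilon$ and $\E(r-1)^2\le2-2\E r\le4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
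Let $0<b\le1/10$ be a small absolute constant, to be chosen at the end.
Until then, no implied constant depends on $b$.
Put $s=\lceil K/b^2\rceil$.

\medskip\noindent\emph{States.}
A \emph{state} consists of disjoint sets $A,Z\subseteq[n]$, a graph $\Gamma$ of \emph{free} edges, and graphs $G_0,H_0\subseteq K_n\setminus\Gamma$ such that
\begin{itemize}
\item every free edge lies inside $A$ or meets $Z$;
\item $G_0\triangle H_0\in\B_s$, and none of its edges meets $A$ or a free edge;
\item the families $\F',\G'$ defined as in (iii) are nonempty.
\end{itemize}
Let $E_1$, $E_2$ and $E_4$ be the sets of free edges with two, one and zero ends in $A$, respectively.
The \emph{weight} of the state is $W=(\|\F'\|\|\G'\|)^{1/4}\le1$.
Each of the following operations yields a state, provided that both families remain nonempty.
\begin{enumerate}
\item[(O1)] Fix some free edges, giving each the same value in both families.
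\item[(O2)] Move a set $U$ from $A$ to $Z$.
\item[(O3)] Delete from $A$ a set $U$ that meets no edge of $E_1$.
\item[(O4)] Fix all free edges meeting a set $U\subseteq A$, in such a way that the edges given different values in the two families form a member of $\B_s$ inside $U$. Then delete $U$ from $A$.
\end{enumerate}
Operations (O2) and (O3) only move coordinates towards $E_4$, so they decrease neither norm.

A \emph{restriction} $\rho$ is an assignment of values to some edges of $E_1$.
Put
\[
 f(\rho)=\frac{\|(\F')^\rho\|}{\|\F'\|},\qquad g(\rho)=\frac{\|(\G')^\rho\|}{\|\G'\|},\qquad \pi(\rho)=\bigl(f(\rho)g(\rho)\bigr)^{1/4}.
\]
When further edges of $E_1$ receive uniformly random values, $f$ and $g$ are martingales.
For $U\subseteq A$, let $\rho^U$ extend $\rho$ by giving independent uniform values to all unassigned edges of $E_1$ that meet $U$.
Define
\[
 d(\rho,U)=1-\frac{\E\pi(\rho^U)}{\pi(\rho)},\qquad d(\rho)=\max_{U\subseteq A,\ |U|\le s}d(\rho,U),\qquad d=d(\varnothing),
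\]
with $d(\rho,U)=0$ if $\pi(\rho)=0$.
When $\pi(\rho)>0$, the number $d(\rho,U)\in[0,1]$ is the parameter of Lemma~\ref{lem:hellinger} for the density functions $f(\rho^U)/f(\rho)$ and $g(\rho^U)/g(\rho)$.
The \emph{score} of the state is
\[
 W\,(1+d/24)\,e^{-b^2|Z|/s}.
\]

Fix a state of maximum score and, subject to this, with $|A|$ minimum.
The state with $A=[n]$ and $\Gamma=K_n$ has score at least $e^{-K/4}$.
So our state satisfies $We^{-b^2|Z|/s}\ge e^{-K}$, and hence
\begin{equation}\label{eq:state}
 W\ge e^{-K},\qquad |Z|\le Ks/b^2,\qquad \mu(\F')\mu(\G')\ge W^{16}\ge e^{-16K}.
\end{equation}
It suffices to show that $A=\varnothing$, since then $Z$ is a vertex cover of $\Gamma$.
The main task is to prove that $d=0$.

\medskip\noindent\emph{Consequences of maximality.}
Put
\[
 \ell(\rho)=1+d/24-\pi(\rho),\qquad \chi(\rho)=\frac{f(\rho)}{1+f(\rho)}.
\]
We think of $\ell(\rho)$ as the loss caused by $\rho$.
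By definition,
\begin{equation}\label{eq:loss}
 \E\ell(\rho^U)=\ell(\rho)+\pi(\rho)d(\rho,U).
\end{equation}

\begin{claim}\label{cl:max}
Every restriction $\rho$ satisfies $\pi(\rho)d(\rho)\le24\ell(\rho)$ and $\pi(\rho)d(\rho)\le12\ell(\rho)+24b^2$.
In particular $\ell(\rho)\ge0$ and $\pi(\rho)\le2$.
\end{claim}

\begin{proof}
We may assume that $\pi(\rho)>0$.
Applying $\rho$ by (O1) cannot increase the score, so $\pi(\rho)(1+d(\rho)/24)\le1+d/24$.
This is the first inequality.
After applying $\rho$, use (O2) on a set $U$ attaining $d(\rho)$.
By Lemmas~\ref{lem:norm}(i) and~\ref{lem:hellinger}, this multiplies the weight by at least $1+d(\rho)/12$.
Since $|U|\le s$, we get
\[
 \pi(\rho)(1+d(\rho)/12)\le e^{b^2}(1+d/24)\le1+d/24+2b^2,
\]
which is the second inequality.
\end{proof}

\begin{claim}\label{cl:lip}
Let $\rho$ and $\rho'$ both assign exactly the edges of $E_1$ that meet a set $U\subseteq A$.
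If they differ on a member of $\B_s$ inside $U$, then $\chi(\rho)-\chi(\rho')\le O(\ell(\rho)+\ell(\rho'))$.
\end{claim}

\begin{proof}
As $0\le\chi\le1$, we may assume that $\zeta=\ell(\rho)+\ell(\rho')$ is below a small absolute constant.
Then $\pi(\rho),\pi(\rho')\ge1/2$.
Let $B$ be the set of edges of $E_2$ that meet $U$.
Apply $\rho$ to both families and then use (O3) on $U$.
The latter operation moves $B$ to $E_4$; say that it multiplies $\|(\F')^\rho\|$ by $1+\varepsilon$.
By maximality, $\pi(\rho)(1+\varepsilon)^{1/4}\le1+d/24=\pi(\rho)+\ell(\rho)$, so $\varepsilon=O(\zeta)$.
In the same way, moving $B$ to $E_4$ multiplies $\|(\G')^{\rho'}\|$ by $1+O(\zeta)$.

Let $r$ and $r'$ be the functions in Lemma~\ref{lem:norm}(ii) for $(\F')^\rho$ and $(\G')^{\rho'}$.
Then
\[
 \E[rr']=\E r+\E r'-1+\E[(r-1)(r'-1)]\ge1-O(\zeta).
\]
Choose $z\in\{0,1\}^B$ with $r(z)r'(z)\ge1-O(\zeta)$.
Use (O4) on the original state, with the values $(\rho,z)$ in $\F'$ and $(\rho',z)$ in $\G'$.
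By maximality,
\[
 \bigl(f(\rho)g(\rho')\bigr)^{1/4}(1-O(\zeta))\le1+d/24=\pi(\rho')+\ell(\rho').
\]
Dividing by $\pi(\rho')$ gives $f(\rho)\le(1+O(\zeta))f(\rho')$, which implies the claim.
\end{proof}

\begin{claim}\label{cl:close}
Let $\rho$ be a restriction and let $L$ be a random subset of an ordered set of vertices of $A$.
Then
\[
 \E\ell(\rho^L)=O\bigl(\ell(\rho)+b^2\en(L)\bigr)\qquad\text{and}\qquad 0\le\chi(\rho)-\E\chi(\rho^L)\le16\,\E\ell(\rho^L).
\]
\end{claim}

\begin{proof}
We apply Lemma~\ref{lem:random} to $\Lambda(U)=\E\ell(\rho^U)$, which is increasing by~\eqref{eq:loss}.
By~\eqref{eq:loss} and Claim~\ref{cl:max}, $\E\ell(\sigma^T)\le25\ell(\sigma)$ for every restriction $\sigma$ and every set $T$ of size at most $s$.
Iterating gives condition (i).

For condition (ii), let $\pi(\sigma)>0$.
On the full extensions of $\sigma$, the density functions $f/f(\sigma)$ and $g/g(\sigma)$ are bounded by $1/\|(\F')^\sigma\|$ and $1/\|(\G')^\sigma\|$.
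The product of these bounds is $(W\pi(\sigma))^{-4}$.
If $R$ contains each vertex with probability at most $\delta$, then it meets each edge with probability at most $2\delta$.
So Lemmas~\ref{lem:hellinger} and~\ref{lem:shearer}, together with~\eqref{eq:state}, give
\[
 \pi(\sigma)\,\E_R\,d(\sigma,R)\le12\delta\,\pi(\sigma)\Bigl(K+\log\frac1{\pi(\sigma)}\Bigr)\le36\delta K.
\]
The left side vanishes if $\pi(\sigma)=0$.
Averaging over $\sigma=\rho^U$ and using~\eqref{eq:loss} gives (ii).
Since $K/s\le b^2$, the first assertion follows.

It is enough to prove the second assertion for a fixed set $L$.
The lower bound is Jensen's inequality.
If $\pi(\rho)<1/2$, then $\E\ell(\rho^L)\ge1/2$ and the upper bound is trivial.
Otherwise write $a=f(\rho)$ and $r=f(\rho^L)/a$.
Since $\E r=1$, Lemma~\ref{lem:hellinger} and~\eqref{eq:loss} give
\[
 \chi(\rho)-\E\chi(\rho^L)=\E\frac{a^2(r-1)^2}{(1+a)^2(1+ar)}\le\E\frac{(r-1)^2}{1+r}\le8d(\rho,L)\le16\,\E\ell(\rho^L).\qedhere
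\]
\end{proof}

\noindent\emph{The influence $d$ vanishes.}
Fix $X\subseteq A$ with $|X|\le s$ and $d(\varnothing,X)=d$.
Let $y$ be a uniformly random assignment to the edges of $E_1$ that meet $X$.
Put $u=f(y)-1$, $v=g(y)-1$ and
\[
 V=\E\min\{u^2,b|u|\}+\E\min\{v^2,b|v|\}.
\]

\begin{claim}\label{cl:lower}
We have $d=O(V)$.
\end{claim}

\begin{proof}
Reveal $y$ one edge at a time.
Stop \emph{early} if some value of the next edge would take $f$ or $g$ outside $[1-b,1+b]$, and otherwise continue to the end.
Let $\sigma$ be the restriction at which we stop.

Let $\omega(t)=t^2$ for $|t|\le b$, and $\omega(t)=2b|t|-b^2$ otherwise.
This function is convex and at most $2\min\{t^2,b|t|\}$.
So $\omega(f-1)+\omega(g-1)$ has expectation at most $2V$ at every stopping time.
Applying this at $\sigma$, and also one step later, gives
\[
 \E(f(\sigma)-1)^2+\E(g(\sigma)-1)^2\le2V,\qquad \Prob(\text{early})\le4V/b^2.
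\]
Since $\E f(\sigma)=\E g(\sigma)=1$, Taylor's theorem now gives $1-\E\pi(\sigma)=O(V)$, and so $\E\ell(\sigma)=d/24+O(V)$.
Unless we stop early, $d(\sigma,X)=0$.
By the second inequality of Claim~\ref{cl:max},
\[
 d=1-\E\pi(\sigma)+\E[\pi(\sigma)d(\sigma,X)]\le O(V)+12\E\ell(\sigma)+24b^2\Prob(\text{early})\le d/2+O(V).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:upper}
We have $V=O(bd)$.
\end{claim}

\begin{proof}
Let $\phi$ be $u$ truncated to $[-b,b]$, and put $q=1+(\phi-\E\phi)/(4b)$.
This is a density function with $1/2\le q\le3/2$.
Lemma~\ref{lem:hellinger} gives $\E[u^2/(2+u)]\le8d$.
As $\phi^2\le3u^2/(2+u)$, it follows that $\Var q=O(d/b^2)$.

List the vertices of $A\setminus X$ as $1,\dots,k$.
Let $\Omega_0$ be the set of assignments to the edges of $E_1$ inside $X$, and let $\Omega_i$ be the set of assignments to the edges of $E_1$ between $X$ and $i$.
Take $(x,y,L)$ from Lemma~\ref{lem:coupling}.
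We have $\E\ell(y)=25d/24$ and $\E\ell(x)\le\frac32\E\ell(y)$.
Applying Claim~\ref{cl:close} conditionally on $x$, and then conditionally on $y$, we obtain
\[
 \E\ell(x^L)+\E\ell(y^L)=O(d+b^2\Var q)=O(d).
\]
Use the same new random values in $x^L$ and $y^L$.
These restrictions assign exactly the edges of $E_1$ that meet $X\cup L$.
They differ only on edges that lie inside $X\cup L$ and meet $X$, and such edges form a member of $\B_s$.
So Claims~\ref{cl:close} and~\ref{cl:lip} give
\[
 \E\chi(x)-\E\chi(y)\le\E\chi(x^L)-\E\chi(y^L)+O(d)\le O(d).
\]
On the other hand, $\chi(y)=\frac12+\frac u4-\frac{u^2}{4(2+u)}$ and $\E u=0$, so
\[
 \E\chi(x)-\E\chi(y)=\E[(q(y)-1)\chi(y)]\ge\frac{\E[\phi u]}{16b}-d.
\]
Hence $\E\min\{u^2,b|u|\}=\E[\phi u]=O(bd)$.
Exchanging the two families gives the same bound for $v$.
\end{proof}

By Claims~\ref{cl:lower} and~\ref{cl:upper}, $d=O(bd)$.
We choose $b$ small enough to force $d=0$.
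Suppose now that $A$ contains a vertex $w$.
Then $d(\varnothing,\{w\})=0$, so some assignment $\rho$ to the edges of $E_1$ at $w$ has $\pi(\rho)\ge1$.
Apply $\rho$ by (O1), and delete $w$ from $A$ by (O3).
The score does not decrease, which contradicts the minimality of $|A|$.
Thus $A=\varnothing$, and the proposition follows from~\eqref{eq:state}.
\end{proof}

\section{Polynomial input}\label{sec:poly}

In this section we treat host graphs with a small vertex cover.

\begin{proposition}\label{prop:host}
Let $K\ge1$ and $N\ge16$, and let $\Gamma$ be a graph with $\tau(\Gamma)\le N$.
If $\F,\G$ are families of subgraphs of $\Gamma$ with $\mu(\F)\mu(\G)\ge e^{-K}$, then $G\triangle H\in\B_h$ for some $G\in\F$ and $H\in\G$, where $h=K\exp(O(\sqrt{\log N\log\log N}))$.
\end{proposition}

Fix $\Gamma$ and $N$.
Let $\cP_h$ be the real span of the functions $S\mapsto(-1)^{|S\cap Q|}$ on subgraphs of $\Gamma$, where $Q\subseteq\Gamma$ and $Q\in\B_h$.
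Since $\B_h$ is closed under subgraphs and under vertex-disjoint unions, we have the following two facts.
\begin{enumerate}
\item[(P1)] A function that depends only on the edges meeting a fixed set of at most $h$ vertices lies in $\cP_h$.
\item[(P2)] If $V_0,\dots,V_k$ are disjoint vertex sets and $\psi_0,\dots,\psi_k\in\cP_h$, then the function $S\mapsto\prod_i\psi_i(S[V_i])$ lies in $\cP_h$.
\end{enumerate}

Order the edges of $\Gamma$.
For $S\subseteq\Gamma$, let $M(S)$ be the maximal matching chosen greedily in this order.
Then $\nu(S)/2\le|M(S)|\le\nu(S)\le N$.
The next proof explores $M(S)$ locally, as is common in sublinear algorithms~\cite{NO}, and then uses a polynomial of the kind familiar from approximate inclusion--exclusion~\cite{KLS}.

\begin{lemma}[Matching test]\label{lem:test}
Let $a\ge0$, $\lambda\ge1$ and $D\ge3$ be integers with $\lambda\ge a\log(4N)$.
There is $\theta\in\cP_{4\lambda D}$ such that for every $S\subseteq\Gamma$,
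\begin{enumerate}
\item[(i)] $\theta(S)=1$ if $|M(S)|\le a$;
\item[(ii)] $|\theta(S)|\le e^{-\lambda}$ if $a<|M(S)|\le\lambda D^2/5$;
\item[(iii)] $|\theta(S)|\le(4N)^{3\lambda D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge of a graph \emph{leading} if it precedes all other edges of that graph which meet it.
A leading edge $e$ of $S$ belongs to $M(S)$, and deleting its ends leaves a graph with greedy matching $M(S)\setminus\{e\}$.

Given $Y\subseteq\Gamma$, run the following process, starting from $S$.
Examine the first leading edge of the current graph that has not yet been examined.
If it lies in $Y$, \emph{accept} it and delete its ends; otherwise \emph{reject} it and leave the graph unchanged.
Repeat until every leading edge has been examined.
All examined edges lie in $M(S)$, and if $Y=\Gamma$ then all of $M(S)$ is accepted.
Let $\phi_Y(S)$ be $1$ if at most $a$ edges are accepted, and $0$ otherwise.
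The next edge to be accepted is always the first edge of $Y$ that is leading in the current graph.
So $\phi_Y$ depends only on the edges at the ends of the edges of $Y$, and $\phi_Y\in\cP_{2|Y|}$ by (P1).

Define
\begin{equation}\label{eq:PS}
 P_S(z)=\sum_{Y\subseteq\Gamma}(1-z)^{|Y|}z^{|\Gamma\setminus Y|}\phi_Y(S)=\sum_jc_j(S)z^j.
\end{equation}
For $z\in[0,1]$ this is the probability that at most $a$ edges are accepted, when each edge lies in $Y$ independently with probability $1-z$.
A run with $i$ acceptances and $j$ rejections has probability $(1-z)^iz^j$, where $i+j\le|M(S)|$.
A run is determined by its set of accepted edges, so at most $(N+1)^a$ runs have $i\le a$.
Hence
\begin{equation}\label{eq:coeff}
 \deg P_S\le|M(S)|,\qquad \sum_j|c_j(S)|\le2^a(N+1)^a\le e^{\lambda}.
\end{equation}
Moreover, $P_S=1$ if $|M(S)|\le a$, and $c_0(S)=0$ otherwise.

Put $R=\lambda D^2/5\ge1$, let $T_D$ be the Chebyshev polynomial of degree $D$, and set
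\[
 J(x)=\frac{R\,\bigl(1-T_D(1-2x/R)\bigr)}{2D^2x},\qquad q(x)=J(x)^{2\lambda}\prod_{i=1}^{2\lambda}\Bigl(1-\frac xi\Bigr).
\]
As $T_D(1)=1$ and $T_D'(1)=D^2$, the function $q$ is a polynomial of degree $2\lambda D$ with $q(0)=1$.
At a positive integer $x$, the product over $i$ has absolute value $\binom{x-1}{2\lambda}\le(ex/(2\lambda))^{2\lambda}$.
For $0<x\le R$ we have $|J(x)|\le\lambda/(5x)$.
For $R<x\le N$ we have $|J(x)|\le(4N)^D\lambda/(5x)$, since $|T_D(t)|\le|2t|^D$ when $|t|\ge1$.
Therefore, at integers $x$,
\[
 |q(x)|\le(e/10)^{2\lambda}\le e^{-2\lambda}\quad(1\le x\le R),\qquad |q(x)|\le(4N)^{2\lambda D}\quad(0\le x\le N).
\]
Together with~\eqref{eq:coeff}, this shows that $\theta(S)=\sum_jc_j(S)q(j)$ satisfies (i)--(iii).

Finally, $q(j)$ is a linear combination of the $\binom ji$ with $i\le2\lambda D$.
The sum $\sum_jc_j(S)\binom ji$ is the coefficient of $(z-1)^i$ in $P_S$.
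By~\eqref{eq:PS}, it is a linear combination of the $\phi_Y(S)$ with $|Y|\le i$, with coefficients independent of $S$.
Thus $\theta\in\cP_{4\lambda D}$.
\end{proof}

We next remove the blow-up in (iii).
Fix integers $a\ge1$ and $k\ge2$, and put $\beta=\lceil5000\log(4N)\rceil$.
A \emph{$\lambda$-filter} for $\Gamma'\subseteq\Gamma$ is a function $\Phi$ such that every $S\subseteq\Gamma'$ satisfies
\[
 |\Phi(S)|\le1,\qquad \Phi(S)=1\ \text{ if }\nu(S)\le a,\qquad |\Phi(S)|\le e^{-\lambda}\ \text{ if }\nu(S)\ge100\lambda.
\]
We use Chernoff's bound in the following form: a binomial variable with mean $w$ is at most $w/2$ with probability at most $e^{-w/8}$.

\begin{lemma}[Filters]\label{lem:filter}
Let $j\ge0$ and $\lambda\ge a\log(4N)$ be integers.
Every $\Gamma'\subseteq\Gamma$ with $\tau(\Gamma')\le k^j$ has a $\lambda$-filter in $\cP_{\lambda k\beta^{2j}}$.
\end{lemma}

\begin{proof}
We use induction on $j$.
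For $j=0$ take $\Phi=1$.
Let $j\ge1$, and put $\lambda'=\beta^2\lambda$ and $R=16000k^2\lambda'$.
Take $\theta$ from Lemma~\ref{lem:test} with parameters $(a,2\lambda,200k\beta)$.
Then $\theta\in\cP_{\lambda k\beta^2}$, the range in part (ii) of that lemma extends up to $R$, and
\[
 |\theta|\le(4N)^{1200\lambda k\beta}\le e^{k\lambda'}.
\]

Independently place each vertex in $V_0$ with probability $1/2$, and in each of $V_1,\dots,V_{4k}$ with probability $1/(8k)$.
Call $c\in[4k]$ \emph{overloaded} if $\tau(\Gamma'[V_c])>k^{j-1}$.
There are always fewer than $k$ overloaded indices, and for these we put $\Phi_c=1$.
For every other $c$, induction gives a $\lambda'$-filter $\Phi_c\in\cP_{\lambda k\beta^{2j}}$ for $\Gamma'[V_c]$.
Define
\[
 \Phi(S)=\E\Bigl[\theta(S[V_0])\prod_{c=1}^{4k}\Phi_c(S[V_c])\Bigr].
\]
By (P2), $\Phi\in\cP_{\lambda k\beta^{2j}}$.
Let $S\subseteq\Gamma'$, and fix a maximum matching of $S$.
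If $\nu(S)\le a$, then every factor equals $1$.

Suppose that $\nu(S)\le R$.
Then every factor has absolute value at most $1$, and so does $\Phi(S)$.
If also $\nu(S)\ge100\lambda$, then the number of matching edges inside $V_0$ is binomial with mean at least $25\lambda$.
It exceeds $2a$ with probability at least $1-e^{-3\lambda}$, and in that case $|M(S[V_0])|>a$.
So $|\Phi(S)|\le e^{-2\lambda}+e^{-3\lambda}\le e^{-\lambda}$.

Suppose that $\nu(S)>R$.
Call $c\in[4k]$ \emph{poor} if $\nu(S[V_c])<100\lambda'$.
For any $k$ given indices, the number of matching edges lying inside one of the corresponding classes is binomial with mean $\nu(S)/(64k)\ge250k\lambda'$.
Hence the probability that at least $k$ indices are poor is at most $2^{4k}e^{-31k\lambda'}\le e^{-2k\lambda'}$.
Outside this event, at least $2k$ indices are neither poor nor overloaded, and each contributes a factor of absolute value at most $e^{-\lambda'}$.
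Thus $|\Phi(S)|\le e^{k\lambda'}\cdot2e^{-2k\lambda'}\le e^{-\lambda}$.
\end{proof}

It remains to distinguish the empty graph from the graphs with a small nonzero matching number.

\begin{lemma}\label{lem:approx}
For every $K\ge1$ there is $\psi\in\cP_h$, where $h=K\exp(O(\sqrt{\log N\log\log N}))$, such that $|\psi(S)-\one_{S=\varnothing}|\le e^{-K}$ for all $S\subseteq\Gamma$.
\end{lemma}

\begin{proof}
Put
\[
 r=\lceil K\rceil+1,\quad a=10r,\quad \lambda=a\beta^2,\quad j=\Bigl\lceil\sqrt{\log N/\log\log N}\Bigr\rceil,\quad k=\lceil N^{1/j}\rceil.
\]
Then $h=\lambda k\beta^{2j}$ has the required size.
Let $\Phi\in\cP_h$ be a $\lambda$-filter for $\Gamma$.
Take $\theta$ from Lemma~\ref{lem:test} with parameters $(0,a,700\beta)$.
Then $\theta\in\cP_h$ and $|\theta|\le e^{\lambda/2}$.
Also $|\theta(S)-\one_{S=\varnothing}|\le e^{-a}$ whenever $\nu(S)\le R$, where $R=98000\lambda$.

Let $U$ contain each vertex independently with probability $t$, and define
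\[
 \psi_t(S)=\E\bigl[\Phi(S[U])\,\theta(S-U)\bigr],\qquad I_S(t)=\Prob(U\text{ is a vertex cover of }S).
\]
By (P2), $\psi_t\in\cP_h$.
We claim that
\begin{equation}\label{eq:cover}
 |\psi_t(S)-I_S(t)|\le3e^{-a}\qquad\text{for }1/20\le t\le1/10.
\end{equation}
If $\nu(S)\le a$, this holds because $\Phi(S[U])=1$.
If $\nu(S)>a$, then $I_S(t)\le(2t)^a\le e^{-a}$, so it suffices to show that $|\psi_t(S)|\le2e^{-a}$.
For $a<\nu(S)\le R$ we have $|\psi_t(S)|\le I_S(t)+e^{-a}$.
For $\nu(S)>R$ we have $t^2\nu(S)\ge245\lambda$, so $\nu(S[U])\ge100\lambda$ with probability at least $1-e^{-\lambda}$.
In this case $|\psi_t(S)|\le2e^{-\lambda/2}\le2e^{-a}$.
This proves~\eqref{eq:cover}.

The function $I_S$ is a polynomial with $I_S(0)=\one_{S=\varnothing}$, and we now extrapolate it to $0$.
If a vertex $w$ has degree $i\ge1$ in $S$, and $S'$ is obtained by deleting $w$ and its neighbours, then
\[
 I_S(z)=zI_{S-w}(z)+(1-z)z^iI_{S'}(z).
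\]
By induction, $|I_S(z)|\le1$ for all complex $z$ with $|z|\le2/5$.
Cauchy's estimate gives $|I_S^{(r)}(t)|/r!\le(10/3)^r$ for $0\le t\le1/10$.
For $i\in[r]$, put $t_i=(r+i)/(20r)$ and $w_i=\prod_{l\ne i}t_l/(t_l-t_i)$.
The error formula for Lagrange interpolation gives
\[
 \Bigl|I_S(0)-\sum_{i=1}^rw_iI_S(t_i)\Bigr|\le(10/3)^r\prod_{i=1}^rt_i\le3^{-r}.
\]
Moreover,
\[
 \sum_{i=1}^r|w_i|\le\sum_{i=1}^r\frac{(2r)^{r-1}}{(i-1)!\,(r-i)!}=\frac{(4r)^{r-1}}{(r-1)!}\le e^{4r}.
\]
By~\eqref{eq:cover}, the function $\psi=\sum_iw_i\psi_{t_i}$ has error at most $3^{-r}+3e^{-6r}\le e^{-K}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:host}]
Take $\psi$ and $h$ from Lemma~\ref{lem:approx}, and suppose that there is no such pair $G,H$.
Put $f=\one_\F/\mu(\F)$ and $g=\one_\G/\mu(\G)$.
For every $Q\subseteq\Gamma$ with $Q\in\B_h$,
\[
 0=\E_G\,f(G)g(G\triangle Q)=\sum_{S\subseteq\Gamma}\hat f(S)\hat g(S)(-1)^{|S\cap Q|}.
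\]
By linearity, $\sum_S\hat f(S)\hat g(S)\psi(S)=0$.
But $\hat f(\varnothing)=\hat g(\varnothing)=1$, so by the Cauchy--Schwarz inequality and Parseval's identity this sum is at least
\[
 1-e^{-K}\|f\|_2\|g\|_2\ge1-e^{-K/2}>0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

We first combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Take $\Gamma,G_0,H_0,\F',\G'$ from Proposition~\ref{prop:reduction}.
Apply Proposition~\ref{prop:host} to $\F'$ and $\G'$, with $16K$ in place of $K$ and with $N=O(K^2)$.
If $C$ is large enough, this gives $G'\in\F'$ and $H'\in\G'$ with $G'\triangle H'\in\B_h$, and we also have $G_0\triangle H_0\in\B_h$.
No edge of $G_0\triangle H_0$ meets an edge of $G'\triangle H'\subseteq\Gamma$.
Hence $G=G_0\cup G'\in\F$ and $H=H_0\cup H'\in\G$ satisfy $G\triangle H\in\B_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
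Let $C_0>0$ be the constant in Theorem~\ref{thm:conc}, and put $K=\tau e^{-2C_0\sqrt{\log\tau\log\log\tau}}$.
For large $\tau$ we have $16\le K\le\tau$, and the corresponding $h$ is less than $\tau$.
Let $\F$ be $F$-intersecting, and let $\G$ consist of the complements of its members.
If $\mu(\F)\ge e^{-K/2}$, then Theorem~\ref{thm:conc} gives $G,H\in\F$ with
\[
 G\cap H\subseteq G\triangle(K_n\setminus H)\in\B_h.
\]
Since $F$ is connected and $\tau(F)>h$, no member of $\B_h$ contains $F$.
This contradiction shows that $m(F)\le e^{-K/2}$, as required.
\end{proof}

\section{Further proofs}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
Root a tree $T$ and fix a minimum vertex cover.
Every non-leaf vertex outside the cover has a child in the cover, and these children are distinct.
So $T$ has at most $2\tau(T)$ non-leaf vertices, and Construction~\ref{cons:leaves} gives $m(T)\ge2^{-4\tau(T)}$.
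A graph $F$ of maximum degree $\Delta$ satisfies $\tau(F)\ge e(F)/\Delta$ and $m(F)\ge2^{-e(F)}$.
In both cases Theorem~\ref{thm:main} supplies the matching upper bound.
\end{proof}

For Theorem~\ref{thm:dichotomy} we must also treat graphs with a bounded vertex cover.
Here the following result of Gillott is enough.
For $P\in[0,1]^{E(K_n)}$, let $Y_P$ contain each edge $e$ independently with probability $P_e$.

\begin{lemma}[{\cite[Theorem~1.1]{Gillott}}]\label{lem:gillott}
For every $\alpha>0$ there is $L>0$ such that the following holds for all $n$.
If $\mu(\F)\ge\alpha$, then for all but an $\alpha/2$ proportion of the graphs $G$ on $[n]$ there is $P$ with $\sum_eP_e^2\le L$ and $\Prob(G\triangle Y_P\in\F)\ge\alpha/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
One direction is Construction~\ref{cons:leaves}.
For the other, let $F$ be connected, and let $\F$ be $F$-intersecting with $\mu(\F)\ge\alpha>0$.
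We bound $e^*(F)$ in terms of $\alpha$.
By Theorem~\ref{thm:main}, $\tau=\tau(F)$ is bounded in terms of $\alpha$.

Suppose that $K_{2,t}\subseteq F$, where $t\ge2$.
In Lemma~\ref{lem:gillott} we can choose $G$ whose complement lies in $\F$.
The intersection of this complement with $G\triangle Y_P$ is contained in $Y_P$.
So $Y_P$ contains $K_{2,t}$ with probability at least $\alpha/2$.
Put $c_{uv}=\sum_{w\ne u,v}P_{uw}P_{vw}$.
The Cauchy--Schwarz inequality gives $c_{uv}\le L$ and $\sum_{u<v}c_{uv}^2\le2L^2$.
Hence
\[
 \frac\alpha2\le\sum_{u<v}\frac{c_{uv}^t}{t!}\le\frac{2L^t}{t!}.
\]
It follows that $F$ is $K_{2,t}$-free for some $t$ depending only on $\alpha$.
Outside a minimum vertex cover there are then at most $t\binom\tau2$ vertices of degree at least two, and each has degree at most $\tau$.
Thus $e^*(F)\le(1+t\tau)\binom\tau2$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

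We have determined $\log(1/m(F))$ up to a subpolynomial factor for trees and for connected graphs of bounded degree.
We were not able to remove this factor.
Proposition~\ref{prop:reduction} already gives the linear bound outside a host graph of vertex cover number $O(K^2)$, so it would suffice to prove the following conjecture for such hosts.

\begin{conjecture}\label{conj:linear}
Theorem~\ref{thm:conc} holds with $h=O(K)$.
In particular, there is $c>0$ such that $m(F)\le2^{-c\tau(F)}$ for every connected graph $F$.
\end{conjecture}

It would also be interesting to extend Theorem~\ref{thm:dichotomy} to all graphs.
Construction~\ref{cons:copies} shows that tree components of bounded size must then be treated separately.

We end with a remark on hypergraphs.
Han and Wang~\cite[Conjecture~6.2]{HW} conjectured that an $r$-graph admits intersecting families of density $1/2-o(1)$ only if, in each component, all pairwise intersections of edges lie in a common set of at most $r-1$ vertices.
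This statement needs to be modified.
Take Alon's construction for two disjoint copies of $K_{1,2}$, and add one new vertex $a$ to every edge.
This gives density $1/2-o(1)$ for the connected $3$-graph $\{abx,aby,acz,acw\}$, whose pairwise intersections cover the three vertices $a,b,c$.

\end{document}
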